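\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ord}{ord}

\title{Counting Hamilton $\ell$-cycles in hypergraphs\\ down to the Dirac threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1\le \ell<k$ be integers such that $k-\ell$ does not divide $k$, and let $a=\lceil \frac{k}{k-\ell}\rceil(k-\ell)$. For large $n$ divisible by $k-\ell$, the minimum codegree which forces a Hamilton $\ell$-cycle in a $k$-uniform hypergraph on $n$ vertices is known to be $\lceil n/a\rceil$. We show that for every $\alpha\ge 1/a$, minimum codegree $\alpha n$ forces as many Hamilton $\ell$-cycles as are expected in a random hypergraph of density $\alpha$, up to a factor $(1-o(1))^n$. Both the bound and the range of $\alpha$ are best possible. The bound was previously known for $\alpha>1/2$, and its extension to the threshold was asked for by Ferber, Krivelevich and Sudakov. We also determine the number of Hamilton $\ell$-cycles in every such hypergraph, up to a sub-exponential factor, in terms of an entropy maximization problem. The same formula holds when $k-\ell$ divides $k$ and $\alpha>1/2$, and in particular for tight cycles.
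\end{abstract}

\section{Introduction}

By Dirac's theorem, a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamilton cycle. Cuckler and Kahn \cite{CK1,CK2} found out how many such cycles it has. They expressed this number, up to a sub-exponential factor, through the maximum entropy of a fractional perfect matching. They deduced that for every $\alpha\ge1/2$, minimum degree $\alpha n$ guarantees $(\alpha-o(1))^nn!$ Hamilton cycles. So as soon as the minimum degree forces one cycle, it forces about as many as in a random graph of the same density. This suggests two questions about hypergraphs:

\begin{enumerate}[$(1)$]
\item Does the random bound hold for all degrees which force a Hamilton cycle?
\item Which parameter of a given hypergraph determines its number of Hamilton cycles?
\end{enumerate}

Let $1\le\ell<k$ and let $\HH$ be a $k$-uniform hypergraph on a set $V$ of $n$ vertices. A \emph{Hamilton $\ell$-cycle} is a set of edges which cover $V$ and form segments of a cyclic ordering of $V$, with consecutive edges having exactly $\ell$ common vertices. The \emph{minimum codegree} $\delta_{k-1}(\HH)$ is the least number of edges containing a set of $k-1$ vertices. Throughout the paper we write
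$$s=k-\ell,\qquad t=\lceil k/s\rceil,\qquad r=k-(t-1)s,\qquad a=st.$$
Thus $t\ge2$ and $1\le r\le s$, with $r=s$ exactly when $s\mid k$. A Hamilton $\ell$-cycle has $n/s$ edges, so it can exist only if $s\mid n$.

The existence problem is by now well understood. If $s\mid k$, the codegree threshold is $(1/2+o(1))n$, by results of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} and of Markstr\"om and Ruci\'nski \cite{MR}. If $s\nmid k$, then K\"uhn, Mycroft and Osthus \cite{KMO} showed that it is only $(1/a+o(1))n$. In this case $\delta_{k-1}(\HH)\ge n/a$ is in fact enough for large $n$. This was proved by Czygrinow and Molla \cite{CM} for $k=3$, by Han and Zhao \cite{HZ} for $\ell<k/2$, by Gan, Han and Xu \cite{GHX} for $k/2<\ell<3k/4$, and by Lu and Yuan \cite{LY} in the remaining cases.

The counting problem was introduced by Ferber, Krivelevich and Sudakov \cite{FKS}. They proved the random bound for $\ell<k/2$, assuming $\delta_{k-1}(\HH)\ge\alpha n$ for a constant $\alpha>1/2$. Under the same assumption, Ferber, Hardiman and Mond \cite{FHM} proved it for $\ell\le k-2$. Joos and Xie \cite{JX} recently settled the case $\ell=k-1$, sharpening a bound of Glock, Gould, Joos, K\"uhn and Osthus \cite{GGJKO}. For $s\nmid k$ and constant $\alpha\in(1/a,1/2]$, Montgomery and Pavez-Sign\'e \cite{MP} obtained the weaker bound $e^{-O(n)}n!$. The problem of extending the random bound to codegrees starting at $n/a$ was posed in \cite[Section 4]{FKS}. Our first theorem solves it.

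\begin{theorem}\label{main1}
Let $1\le\ell<k$ be integers with $s\nmid k$, and let $\alpha\ge 1/a$. Suppose that $n$ is sufficiently large and that
\begin{enumerate}[$(i)$]
\item $s\mid n$, and
\item $\HH$ is a $k$-uniform hypergraph on $n$ vertices with $\delta_{k-1}(\HH)\ge\alpha n$.
\end{enumerate}
Then $\HH$ has at least
$$(1-o(1))^n\cdot n!\cdot\left(\frac{\alpha}{r!\,(s-r)!}\right)^{n/s}$$
Hamilton $\ell$-cycles.
\end{theorem}

For $\ell<k/2$ we have $r=\ell$ and $s-r=k-2\ell$, so this is the bound of \cite{FKS}, with $\alpha>1/2$ relaxed to $\alpha\ge\frac1{2(k-\ell)}$. By Markov's inequality, a random hypergraph of density $\alpha+o(1)$ shows that the bound is tight. The range of $\alpha$ cannot be extended either. Indeed, take all $k$-sets meeting a fixed set of $\lceil n/a\rceil-1$ vertices. A vertex lies in at most $t$ edges of a cycle, so this hypergraph has no Hamilton $\ell$-cycle.

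We turn to Question (2). For perfect matchings it was answered by Kwan, Safavi and Wang \cite{KSW}. For cycles and $\alpha>1/2$, Joos and Xie \cite{JX} gave a lower bound in terms of fractional perfect matchings. To obtain matching upper and lower bounds for every hypergraph we use a different parameter, which takes the order of the vertices in an edge into account.

Call a $k$-tuple of vertices \emph{admissible} if it lists an edge of $\HH$ or has a repeated entry (the latter is allowed only for convenience). A random admissible tuple $X=(X_1,\dots,X_k)$ is \emph{balanced} if
\begin{enumerate}[(B1)]
\item $(X_1,\dots,X_\ell)$ and $(X_{s+1},\dots,X_k)$ have the same law, and
\item $\sum_{i=1}^s\Pr[X_i=v]=s/n$ for every $v\in V$.
\end{enumerate}
Writing $\Ent$ for Shannon entropy with natural logarithms, define
$$c(X)=s\ln n-\Ent(X_{\ell+1},\dots,X_k\mid X_1,\dots,X_\ell),\qquad c(\HH)=\min_{X\text{ balanced}}c(X).$$
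This is the minimum of a convex function over a polytope.

\begin{theorem}\label{main2}
Let $1\le\ell<k$ be integers and let $\alpha>1/2$ be a constant. Suppose that $n$ is sufficiently large and that
\begin{enumerate}[$(i)$]
\item $s\mid n$, and
\item $\HH$ is a $k$-uniform hypergraph on $n$ vertices, with $\delta_{k-1}(\HH)\ge n/a$ if $s\nmid k$, and with $\delta_{k-1}(\HH)\ge\alpha n$ if $s\mid k$.
\end{enumerate}
Then the number of Hamilton $\ell$-cycles in $\HH$ equals
$$e^{o(n)}\cdot n!\cdot\left(\frac{e^{-c(\HH)}}{r!\,(s-r)!}\right)^{n/s}.$$
\end{theorem}

Theorem \ref{main1} follows from Theorem \ref{main2} and the next inequality, which is the main new ingredient. Its proof, given in Section \ref{sec:entropy}, combines a fixed point argument with a contraction property of relative entropy.

\begin{theorem}\label{main3}
Let $1\le\ell<k\le n$ and $\alpha\ge1/a$. Every $k$-uniform hypergraph $\HH$ on $n$ vertices with $\delta_{k-1}(\HH)\ge\alpha n$ has a balanced tuple, and $c(\HH)\le\ln(1/\alpha)$.
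\end{theorem}

\section{Tools}

The integers $k$ and $\ell$ are fixed from now on. We write $x\ll y$ if $x>0$ is sufficiently small in terms of $y$ and $k$, and w.h.p.\ means with probability $1-o(1)$.

A \emph{path} is a sequence of $\ell+js$ distinct vertices, $j\ge1$, whose entries $is+1,\dots,is+k$ form an edge for each $0\le i<j$. Its \emph{ends} are the tuples of its first $\ell$ and its last $\ell$ entries. If $n=ms$, we call the elements of $\mathbb Z_n$ \emph{positions} and the $m$ sets $\{is+1,\dots,is+k\}$ \emph{slots}. A \emph{Hamilton ordering} is a bijection $\mathbb Z_n\to V$ which maps every slot to an edge, and $\ord(\HH)$ is the number of these. For large $n$, every Hamilton $\ell$-cycle comes from exactly $2m(r!(s-r)!)^m$ Hamilton orderings: we choose a first edge and a direction, and order each class of vertices lying in the same edges. Hence Theorem \ref{main2} says that
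\begin{equation}\label{goal}
\ord(\HH)=n!\cdot e^{-mc(\HH)+o(n)}.
\end{equation}

\subsection{Probabilistic tools}

We use the following standard consequence of Azuma's inequality (see \cite{AS}).

\begin{lemma}\label{azuma}
Let $F$ be a function of $N$ independent trials, or of a uniformly random $N$-subset of a finite set. If changing one trial, or one element, changes $F$ by at most $u$, then $\Pr[|F-\EE F|\ge\lambda]\le2\exp(-\lambda^2/(2Nu^2))$.
\end{lemma}

The next lemma is a form of the local lemma for random bijections of Erd\H os and Spencer \cite{ES} and of Lu and Sz\'ekely \cite{LS}.

\begin{lemma}\label{lll}
Let $N$ positions and $N$ vertices be split into corresponding classes of equal sizes. Place the vertices on the positions by a uniformly random bijection which respects the classes. Consider a family of bad events, each prescribing the vertices on at least one and at most $k$ positions. Suppose that for every position and for every vertex, the probabilities of the bad events involving it add up to at most $p\le1/(8k)$. Then with probability at least $e^{-4pN}$ no bad event occurs.
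\end{lemma}

\begin{proof}
Let a bad event $E$ prescribe the vertices $v_1,\dots,v_j$. Take some bad events sharing no position and no vertex with $E$, and let $F$ be the event that none of them occurs. Let $E'$ prescribe any possible vertices $v'_1,\dots,v'_j$ on the positions of $E$. Choose a class-preserving permutation of the vertices which sends each $v_i$ to $v_i'$ and moves only vertices of these two lists. It maps $E\cap F$ injectively into $E'\cap F$. Averaging over $E'$ gives $\Pr[E\mid F]\le\Pr[E]$.

Put $x_E=2\Pr[E]$. These numbers add up to at most $4kp\le1/2$ over the bad events sharing a position or a vertex with a given one. So the lopsided local lemma (see \cite{AS,ES}) applies, and gives the lower bound $\prod_E(1-x_E)\ge e^{-4pN}$.
\end{proof}

\subsection{Entropy of balanced tuples}\label{sec:entropy}

We write $D(\cdot\|\cdot)$ for relative entropy. For a random element $Z$ of $V^j$, or for its law, let $D(Z)=j\ln n-\Ent(Z)$ be the relative entropy with respect to the uniform law. Conditioning on whether $Z$ lies in a nonempty set $F\subseteq V^j$ gives
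\begin{equation}\label{small}
\Pr[Z\in F]\cdot\ln(n^j/|F|)\le D(Z)+\ln2.
\end{equation}
Every balanced $X$ satisfies
\begin{equation}\label{cost}
c(X)=D(X)-D(X_1,\dots,X_\ell)\qquad\text{and}\qquad 0\le D(X_1,\dots,X_\ell)\le\ell c(X).
\end{equation}
To see the last inequality, let $i\le\ell$ and choose $j\equiv i\pmod s$ with $\ell<j\le k$. By repeated use of (B1), the tuples $(X_1,\dots,X_i)$ and $(X_{j-i+1},\dots,X_j)$ have the same law. Therefore $\Ent(X_i\mid X_1,\dots,X_{i-1})\ge\Ent(X_j\mid X_1,\dots,X_{j-1})\ge\ln n-c(X)$, and we sum over $i$.

Call an index or a position \emph{high} if it is congruent to one of $1,\dots,r$ modulo $s$, and \emph{low} otherwise. A high position lies in $t$ slots and a low one in $t-1$. For $i\in[k]$ put $w_i=1/a$ if $i$ is high, and $w_i=1/(a-s)$ if $i$ is low. The weights in each residue class modulo $s$ add up to $1/s$. Hence, given (B1), condition (B2) is equivalent to
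\begin{equation}\label{load}
\sum_{i=1}^kw_i\Pr[X_i=v]=\frac1n\qquad\text{for every }v\in V.
\end{equation}
We say that $X$ is \emph{symmetric} if its law is invariant under permuting the high coordinates and under permuting the low ones. Since $i$ and $i+s$ are of the same type, every symmetric $X$ satisfies (B1).

For a set or a tuple $S$ of $k-1$ distinct vertices, let $\Gamma(S)$ be the set of vertices completing $S$ to an edge. For a $(k-1)$-tuple with a repeated entry put $\Gamma(S)=V$.

The following lemma is a special case of the contraction of relative entropy by Dobrushin's coefficient \cite{Cohen}. We include a short proof.

\begin{lemma}\label{contract}
Let $p$ be a probability vector of length $h\ge2$, let $\bar p_j=(1-p_j)/(h-1)$, and let $u_h$ be the uniform vector. Then $(h-1)D(\bar p\|u_h)\le D(p\|u_h)$.
\end{lemma}

\begin{proof}
Write $p_j=(1+z_j)/h$, so that $\sum z_j=0$. We have to show that
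$$(h-1)\sum_j\psi\Big(\frac{-z_j}{h-1}\Big)\le\sum_j\psi(z_j)$$
for $\psi(z)=(1+z)\ln(1+z)-z$. This function is convex and $\psi(0)=\psi'(0)=0$, so it is a nonnegative mixture of the functions $(z-y)_+$ and $(-z-y)_+$ with $y\ge0$. It suffices to check the inequality for these. At most $h-1$ of the $z_j$ are positive, and $\sum(z_j)_+=\sum(-z_j)_+$. Hence
$$\sum_j\big(-z_j-(h-1)y\big)_+\le\Big(\sum_j(z_j)_+-(h-1)y\Big)_+\le\sum_j(z_j-y)_+.$$
This settles $(z-y)_+$. The same argument applied to the numbers $-z_j$ settles $(-z-y)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $u$ be the uniform law on $V$. Given a law $\nu$ on $V$, let $S$ consist of $k-1$ independent samples from $\nu$, choose $v\in\Gamma(S)$ uniformly, and let $\pi_\nu$ be the law of $v$. Since $|\Gamma(S)|\ge n/a$, we have $\pi_\nu\le au$ pointwise. So $\nu\mapsto(au-\pi_\nu)/(a-1)$ is a continuous map of the simplex of laws on $V$ into itself. By Brouwer's theorem it has a fixed point $\nu$. Writing $\pi=\pi_\nu$, we get
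\begin{equation}\label{fixed}
u=\frac1a\pi+\Big(1-\frac1a\Big)\nu.
\end{equation}

Sample $S$ and $v$ using this $\nu$. Independently, let $J$ be uniform among the $h:=tr$ high indices in $[k]$. Let $X$ be obtained by inserting $v$ into $S$ as the $J$th coordinate. Then $X$ is admissible and symmetric. As $w_J=1/a$, equation \eqref{fixed} gives \eqref{load}, so $X$ is balanced.

Let $I$ be the mutual information of $X$ and $J$. We have $\Ent(X)=\Ent(X\mid J)+I$ and $\Ent(X\mid J)\ge(k-1)\Ent(\nu)+\ln(\alpha n)$. Therefore
\begin{equation}\label{gain}
c(X)\le D(X)\le\ln(1/\alpha)+(k-1)D(\nu\|u)-I.
\end{equation}
It remains to show that $(k-1)D(\nu\|u)\le I$.

Let $p^x$ be the law of $J$ given $X=x$, so that $I=\EE D(p^X\|u_h)$. Let $J'$ be a uniform high index different from $J$, and let $J''$ be a uniform high index independent of everything else. Given $X=x$, the law of $J'$ is $\bar p^{\,x}$. The vertex $X_{J'}$ has law $\nu$, and $X_{J''}$ has law $\varphi:=(\pi+(h-1)\nu)/h$. By the data processing inequality and Lemma \ref{contract},
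$$D(\nu\|\varphi)\le D\big((X,J')\,\|\,(X,J'')\big)=\EE D(\bar p^{\,X}\|u_h)\le\frac I{h-1}.$$
By \eqref{fixed} we have $u=\frac ha\varphi+(1-\frac ha)\nu$, where $h\le a$. Convexity of relative entropy now gives
$$(k-1)D(\nu\|u)\le\frac{(k-1)h}{a}D(\nu\|\varphi)\le\frac{(k-1)h}{a(h-1)}\,I\le I,$$
because $a(h-1)-(k-1)h=t(r-1)(s-r)\ge0$. Together with \eqref{gain}, this proves the theorem.
\end{proof}

\subsection{Counting almost spanning families of paths}

Here we turn a balanced tuple into many families of disjoint paths, using a simple version of R\"odl's nibble \cite{Rodl}. Random processes guided by a weighting of high entropy are also used in \cite{CK2,JX,KSW}.

\begin{lemma}\label{tiling}
Fix $C>0$ and an integer $L\ge k$ with $L\equiv\ell\pmod s$. Let $n$ be sufficiently large and let $q=\lfloor n/(L+s)\rfloor$. Suppose that a $k$-uniform hypergraph on $n$ vertices has a balanced tuple $X$ with $c(X)\le C$. Then it has at least
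$$n^{qL}\exp\Big(-\frac ns\,c(X)-n-(\ell C+2)\frac nL\Big)$$
sequences of $q$ disjoint paths with $L$ vertices each. Every such sequence misses at most $sn/L$ vertices.
\end{lemma}

\begin{proof}
The last assertion is immediate. Let $M=L+s-r$, a multiple of $s$ with $L\le M<L+s$. Choose constants $1/K,1/T\ll\xi\ll1/L,1/C$, with $T$ an integer. In this proof implicit constants may depend on all of these.

\emph{A law on $V^M$.} Extend $X$ to a sequence $X_1,X_2,\dots$, each time drawing $s$ new entries given the last $\ell$ according to the corresponding conditional law of $X$. By (B1), every window $(X_{is+1},\dots,X_{is+k})$ has the law of $X$. Let $P_0$ be the law of $(X_1,\dots,X_M)$. By the chain rule and \eqref{cost}, $D(P_0)\le(\ell+M/s)c(X)$. By (B2), every vertex is expected to occur $M/n$ times in a sample from $P_0$.

Let $G=\{y:P_0(y)\le Kn^{-M}\}$. The complement of $G$ has at most $n^M/K$ elements, so $P_0(G)\ge1-\xi$ by \eqref{small}. Thus $Q=(1-\xi)P_0(\cdot\mid G)$ satisfies $Q\le P_0$. Let $\varphi$ be the average of the $M$ marginals of the law $(P_0-Q)/\xi$, and note that $\varphi\le1/(\xi n)$. Put
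$$P=Q+\xi\varphi^{\otimes M},\qquad g=n^MP.$$
Then $g\le K+\xi^{1-M}$, and every vertex is still expected to occur exactly $M/n$ times. Since $\ln(n^MP_0)>0$ outside $G$, we have $(1-\xi)D(P_0(\cdot\mid G))\le D(P_0)+\xi$. By convexity,
\begin{equation}\label{DP}
D(P)\le D(P_0)+\xi+\xi M\ln(1/\xi)\le(\ell+M/s)c(X)+1.
\end{equation}
Call a tuple \emph{faulty} if its first $L$ entries do not form a path. A faulty tuple in the support of $Q$ has a repeated entry. As $g$ is bounded, the faulty tuples have $P$-measure at most $\xi+o(1)$.

\emph{The process.} Let $b=\lfloor n/(MT)\rfloor$ and $U_0=V$. In round $i=0,\dots,T-1$, draw $b$ independent samples from $P(\cdot\mid U_i^M)$, and delete their vertices from $U_i$ to get $U_{i+1}$. (We stop if $P(U_i^M)=0$.) Define positive constants by $\tau_0=1$ and $\tau_{i+1}=\tau_ie^{-1/(T\tau_i)}$. Then
$$\frac1T-\frac1{2T^2\tau_i}\le\tau_i-\tau_{i+1}\le\frac1T.$$
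Summing, we get $\tau_i\ge1-i/T$ and $\tau_T^2\le1/(2T)$. In particular $\sum_{i<T}\ln(1/\tau_i)\le\ln(T^T/T!)\le T$.

Consider the following $O(n)$ bounded functions: the constant $1$ on $V$; the functions $g$, $g\ln g$ and $g\cdot\mathbf 1_{\rm faulty}$ on $V^M$; and the functions on $V^{M-1}$ obtained by fixing one coordinate of $g$. We claim that w.h.p., uniformly for all $i\le T$ and all these functions $F:V^j\to\mathbb R$,
\begin{equation}\label{track}
n^{-j}\sum_{y\in U_i^j}F(y)=\tau_i^j\,n^{-j}\sum_{y\in V^j}F(y)+o(1).
\end{equation}
Assume this for some $i<T$. Then $P(U_i^M)=\tau_i^M+o(1)$, and every $v\in U_i$ is expected to occur $(1+o(1))M/(\tau_in)$ times in a sample of round $i$. The probability that a sample contains two given vertices, or a given vertex twice, is $O(n^{-2})$. So any $j\le M$ distinct vertices of $U_i$ all survive the round with probability $e^{-j/(T\tau_i)}+o(1)$. This gives \eqref{track} for $i+1$ in expectation. Changing one sample changes the left side by $O(1/n)$, so Lemma \ref{azuma} and the union bound prove the claim.

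\emph{The count.} By \eqref{track} and Chebyshev's inequality in each round (note that $g\ln^2g$ is bounded), w.h.p.\ at most $(\xi+o(1))n$ samples are faulty, and the sum of $\ln g$ over all samples is $TbD(P)+o(n)$. Call an outcome \emph{typical} if it has these properties and satisfies \eqref{track}. The probability of any one typical outcome is
$$n^{-MTb}\exp\Big(TbD(P)+bM\sum_{i<T}\ln(1/\tau_i)+o(n)\Big).$$
Hence there are at least $n^{MTb}\exp(-nD(P)/M-n-o(n))$ typical outcomes.

A typical outcome has at most $n$ entries and covers $(1-\tau_T+o(1))n$ vertices. Thus at most $(\tau_T+o(1))n$ of its entries repeat an earlier one. Discard the samples containing such an entry, and the faulty samples. At least $n/M-(\tau_T+\xi+o(1))n\ge q$ samples remain. The first $L$ entries of the first $q$ of them form a sequence of disjoint paths. A given sequence arises from at most $2^{Tb}n^{MTb-qL}$ outcomes, and the lemma follows from \eqref{DP}.
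\end{proof}

\subsection{Spanning paths in good sets}\label{sec:good}

To complete families of paths to cycles we need a property which passes to random subsets. The exact bound $\delta_{k-1}(\HH)\ge n/a$ does not, so we use the following substitute. For a $(k-1)$-set $S$ and a nonempty set $U$, let
$$d(S,U)=\frac{|\Gamma(S)\cap U|}{|U|},\qquad f(S,U)=\frac{k!\,|E(\HH[U\setminus\Gamma(S)])|}{|U|^k}.$$
Fix a constant $\theta>0$. We say that $U$ is \emph{$\gamma$-good for} a set $W$ if every $(k-1)$-set $S\subseteq W$ satisfies
\begin{align*}
&d(S,U)\ge1/a-\gamma\quad\text{and}\quad d(S,U)+f(S,U)\ge1/a+\theta-\gamma&&\text{if }s\nmid k,\\
&d(S,U)\ge1/2+\theta-\gamma&&\text{if }s\mid k.
\end{align*}
Adding or removing at most $\zeta|U|$ vertices, where $\zeta\le1/2$, changes $d$ and $f$ by $O(\zeta)$.

\begin{lemma}\label{inherit}
Let $|Z|\le3k$, let $U$ be $\gamma$-good for $U\cup Z$, and let $U'$ be a uniformly random $N$-subset of $U\setminus Z$. If $N$ is large enough in terms of $k$, then with probability at least $3/4$ the set $U'$ is $(\gamma+N^{-1/3})$-good for $U'\cup Z$.
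\end{lemma}

\begin{proof}
Generate $U'$ as a random sequence. A $(k-1)$-set $S\subseteq U'\cup Z$ is specified by one of $O(N^{k-1})$ choices of elements of $Z$ and of indices in the sequence. Fix a choice and condition on the entries with these indices. The expectations of $d(S,U')$ and $f(S,U')$ are then within $O(1/N)$ of $d(S,U)$ and $f(S,U)$. By Lemma \ref{azuma}, a deviation of $N^{-1/3}/3$ from either expectation has probability $e^{-\Omega(N^{1/3})}$. Now apply the union bound.
\end{proof}

A variant of the fixed point argument works in good sets, although their codegrees may be slightly below the threshold.

\begin{lemma}\label{bounded}
Let $s\nmid k$ and $\gamma\ll\theta$. If $V$ is $\gamma$-good for itself, then $\HH$ has a balanced tuple $X$ with $c(X)\le\ln(4^ka+2/\theta)$.
\end{lemma}

\begin{proof}
For $S\in V^{k-1}$ let $p(S)=\min\{1,a|\Gamma(S)|/n\}\ge1-a\gamma$. If $p(S)<1$, then $f(S,V)\ge\theta/2$. Given a law $\nu$ on $V$, sample $S$ from $\nu^{\otimes(k-1)}$. With probability $p(S)$ let $X=(v,S)$, where $v$ is uniform in $\Gamma(S)$. Otherwise let $X$ be a uniformly random ordered edge inside $V\setminus\Gamma(S)$. For $z\in V$ write
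$$\sum_iw_i\Pr[X_i=z]=\kappa_\nu(z)\nu(z)+\lambda_\nu(z),$$
where the first term is the contribution of the entries of $S$ in the first alternative. That is, $\kappa_\nu(z)=(1-1/a)\EE\,p(z,S')\ge1/4$, with $S'$ sampled from $\nu^{\otimes(k-2)}$.

Given $S$, the contribution to $\lambda_\nu(z)$ is $p(S)/(a|\Gamma(S)|)\le1/n$ if $z\in\Gamma(S)$. It is at most $a\gamma\cdot2/(\theta n)\le1/n$ otherwise. So $\lambda_\nu\le1/n$. Since $\sum w_i=1$, we also have
\begin{equation}\label{mass}
\sum_z\big(1/n-\lambda_\nu(z)\big)=\sum_z\kappa_\nu(z)\nu(z)>0.
\end{equation}
The map sending $\nu$ to the law proportional to $(1/n-\lambda_\nu)/\kappa_\nu$ is therefore well defined and continuous. At a fixed point, $\kappa_\nu\nu$ is proportional to $1/n-\lambda_\nu$, and by \eqref{mass} they are equal. Hence \eqref{load} holds, and $\nu\le4/n$. It follows that $X$ takes each value with probability at most $(4^ka+2/\theta)n^{-k}$. Finally, permute the high coordinates and the low coordinates at random. This preserves \eqref{load} and the last bound, and makes $X$ symmetric.
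\end{proof}

We need two known results. The first is a special case of \cite[Lemma 2.6]{MP}. The second combines the diameter lemma and the absorbing path lemma of K\"uhn, Mycroft and Osthus \cite[Sections 5 and 6]{KMO}. From now on, prescribed ends are $\ell$-tuples of distinct vertices.

\begin{theorem}\label{knownMP}
Let $s\mid k$, let $1/n\ll\mu$ and let $n\equiv\ell\pmod s$. In a $k$-uniform hypergraph on $n$ vertices with minimum codegree at least $(1/2+\mu)n$, any two disjoint $\ell$-tuples are the ends of a spanning path.
\end{theorem}

\begin{theorem}\label{knownKMO}
Let $s\nmid k$ and $1/n\ll\eta\ll\beta\ll\mu\ll1$. In a $k$-uniform hypergraph on $n$ vertices with minimum codegree at least $\mu n$, the following hold.
\begin{enumerate}[$(i)$]
\item Any two disjoint $\ell$-tuples are the ends of a path with at most $8k^5$ vertices.
\item There are a path $P_0$ with at most $\mu n$ vertices and a family of \emph{bad} $s$-sets outside $P_0$ with the following properties. Every vertex lies in at most $\beta n^{s-1}$ bad sets. If $T$ is a union of at most $\eta n$ disjoint $s$-sets outside $P_0$, none of them bad, then some path with vertex set $V(P_0)\cup T$ has the same ends as $P_0$.
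\end{enumerate}
\end{theorem}

Let $x,y$ be disjoint $\ell$-tuples outside a set $U$. An ordering of $U$ \emph{joins $x$ to $y$} if we obtain a path by writing $x$ before it and $y$ after it.

\begin{lemma}\label{join}
For every $\theta>0$ there are $\gamma,c_0\in(0,1)$ and $N_0$ for which the following holds. Suppose that
\begin{enumerate}[$(i)$]
\item $|U|=N\ge N_0$ and $N\equiv-\ell\pmod s$, and
\item $x,y$ are disjoint $\ell$-tuples outside $U$, and
\item $U$ is $\gamma$-good for $U\cup x\cup y$.
\end{enumerate}
Then at least $c_0^NN!$ orderings of $U$ join $x$ to $y$.
\end{lemma}

\begin{proof}
Let $1/N_0\ll1/L\ll\zeta\ll\eta\ll\beta\ll\gamma\ll\theta$, with $L\equiv\ell\pmod s$.

First we find one such ordering, assuming only that $U$ is $2\gamma$-good for $U\cup x\cup y$. If $s\mid k$, this is Theorem \ref{knownMP}. If $s\nmid k$, we follow the absorbing scheme of \cite{KMO}. Apply Theorem \ref{knownKMO}$(ii)$ to $\HH[U]$ with $\mu=\gamma$, and choose a random set $R\subseteq U\setminus V(P_0)$ of size $\lfloor\zeta N\rfloor$. By Lemma \ref{azuma} we may assume that $d(S,R)\ge1/(2a)$ for every $(k-1)$-set $S\subseteq U\cup x\cup y$, and that every vertex forms a bad set with at most $2\beta|R|^{s-1}$ of the $(s-1)$-subsets of $R$.

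The set $U\setminus(V(P_0)\cup R)$ is $O(\gamma)$-good for itself. By Lemmas \ref{bounded} and \ref{tiling}, all but at most $sN/L$ of its vertices are covered by at most $N/L$ disjoint paths. Connect $x$, $P_0$, these paths and $y$ into one path. For each connection use Theorem \ref{knownKMO}$(i)$ in the hypergraph induced by the two ends and the unused part of $R$. This is possible since only $O(N/L)$ vertices of $R$ are ever used.

The set $T$ of uncovered vertices of $U$ differs from $R$ in $O(N/L)$ vertices. So every vertex lies in at most $3\beta|T|^{s-1}$ bad subsets of $T$. By $(i)$, $s$ divides $|T|$. Order $T$ at random and cut it into blocks of size $s$. Lemma \ref{lll}, with $p=O(\beta)$, shows that for some ordering no block is bad. Then $P_0$ absorbs $T$, and we have the required ordering of $U$.

To obtain many orderings we use repeated random halving, as in \cite{MP}. Put $\gamma_N=\gamma+10N^{-1/3}\le2\gamma$. We show by induction on $N$ that if $U$ is $\gamma_N$-good for $U\cup x\cup y$, then a random ordering of $U$ joins $x$ to $y$ with probability at least $2c_0^N$. For $N_0\le N\le3N_0$ this follows from the first part, if $c_0$ is small enough.

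For $N>3N_0$ write $N=N'+\ell+N''$, where $N',N''\in[N/3,2N/3]$ are both congruent to $-\ell$ modulo $s$. Note that $\gamma_N+N'^{-1/3}\le\gamma_{N'}$, and similarly for $N''$. A random ordering consists of an ordering of an $N'$-set $U'$, an $\ell$-tuple $z$, and an ordering of an $N''$-set $U''$. Condition on $z$ and apply Lemma \ref{inherit} with $Z=x\cup y\cup z$. With probability at least $1/2$, both $(x,U',z)$ and $(z,U'',y)$ satisfy the induction hypothesis. So the probability of success is at least $\frac12\cdot2c_0^{N'}\cdot2c_0^{N''}\ge2c_0^N$.
\end{proof}

\section{Proofs of the main results}

Throughout this section $\HH$ is as in Theorem \ref{main2} and $m=n/s$. Since $a\ge2$, Theorem \ref{main3} gives $c(\HH)\le\ln a$. We first prove that for every $\eta>0$ and all large $n$,
\begin{equation}\label{lower}
\ord(\HH)\ge n!\cdot e^{-mc(\HH)-\eta n}.
\end{equation}
There are two cases, according to whether $V$ is $0$-good for itself.

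\subsection{The lower bound in the non-extremal case}

\begin{lemma}\label{nonext}
Let $\eta,\theta>0$ and let $n$ be sufficiently large. If $V$ is $0$-good for itself, then \eqref{lower} holds.
\end{lemma}

\begin{proof}
Take $\gamma,c_0,N_0$ from Lemma \ref{join}. Choose constants
$$1/L\ll\varepsilon\ll1/b\ll\eta,\gamma,c_0,1/N_0$$
with $L\equiv\ell$ and $b\equiv-\ell\pmod s$. Let $q=\lfloor n/(L+s)\rfloor$, $q_0=\lfloor(1-\varepsilon)q\rfloor$ and $N=n-q_0L$. Then $\varepsilon n\le N\le2\varepsilon n$.

Take a sequence of $q$ disjoint paths with $L$ vertices each, and let $V'$ be their union. Discard $q-q_0$ of the paths at random, and let $U'$ be the union of the discarded ones. All but $o(n^k)$ of the $k$-tuples in $V'$ meet $k$ different paths. So by Lemma \ref{azuma}, w.h.p.\ $d(S,U')=d(S,V')+o(1)$ and $f(S,U')=f(S,V')+o(1)$ for all $S$. Since $|V\setminus V'|\le sn/L$, for some choice the set of $N$ vertices outside the retained paths is $(\gamma/3)$-good for $V$.

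A sequence of $q_0$ paths arises in this way from at most $2^qn^{(q-q_0)L}$ sequences of $q$ paths. By Lemma \ref{tiling}, there are at least
$$n^{n-N}\exp\big(-mc(\HH)-n-(\ell\ln a+3)n/L\big)$$
sequences $(P_1,\dots,P_{q_0})$ of disjoint $L$-vertex paths whose complement is $(\gamma/3)$-good for $V$.

Fix one of them. For $i=1,\dots,q_0-1$ we join the last end of $P_i$ to the first end of $P_{i+1}$, using $b$ unused vertices. This takes at most $bn/L$ vertices in total, so the set of unused vertices remains $(\gamma/2)$-good for $V$. If its current size is $N_i$, then by Lemmas \ref{inherit} and \ref{join} there are at least $\frac12\binom{N_i}{b}c_0^bb!$ choices. Finally we join $P_{q_0}$ to $P_1$ by Lemma \ref{join}, using all the remaining vertices. Their number is congruent to $-\ell$ modulo $s$, because $s$ divides both $n$ and $L+b$.

This gives at least $(c_0/2)^NN!$ Hamilton orderings which begin with $P_1$. The paths $P_i$ occupy fixed positions, so different sequences give different orderings. Therefore
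$$\ord(\HH)\ge\Big(\frac ne\Big)^n\Big(\frac{c_0N}{2en}\Big)^N\exp\big(-mc(\HH)-(\ell\ln a+3)n/L\big),$$
and \eqref{lower} follows from the choice of $\varepsilon$ and $L$.
\end{proof}

\subsection{The lower bound in the extremal case}

\begin{lemma}\label{ext}
Let $s\nmid k$ and $1/n\ll\theta\ll\eta$. If $V$ is not $0$-good for itself, then \eqref{lower} holds.
\end{lemma}

In this subsection implicit constants depend only on $k$. As $\delta_{k-1}(\HH)\ge n/a$, the assumption gives a set $S$ with $d(S,V)+f(S,V)<1/a+\theta$. Put $A_0=\Gamma(S)$ and $B_0=V\setminus A_0$. Then
$$n/a\le|A_0|\le(1/a+\theta)n,\qquad k!\,|E(\HH[B_0])|\le\theta n^k.$$
Let $h_2(p)=-p\ln p-(1-p)\ln(1-p)$ and $\Lambda=h_2(1/a)-(\ln r)/a$. Lemma \ref{ext} is a consequence of the following two claims.

\begin{claim}
$mc(\HH)\ge(\Lambda-\eta/2)n$.
\end{claim}

\begin{proof}
Write $o_\theta(1)$ for quantities which tend to zero with $\theta$. Let $X$ attain $c(\HH)$, let $\sigma_i$ be the indicator of $X_i\in A_0$, and put $p=|A_0|/n$ and $W=a\sum w_i\sigma_i$. At most $2\theta n^k$ admissible tuples lie inside $B_0$, and $D(X)\le k\ln a$ by \eqref{cost}. So \eqref{small} gives $\Pr[W=0]=o_\theta(1)$. By \eqref{load}, $\EE W=ap\le1+a\theta$. Every value of $W$ other than $0$ and $1$ is at least $t/(t-1)$. It follows that $\Pr[W=1]=1-o_\theta(1)$.

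If $W=1$, then exactly one $\sigma_i$ is nonzero, and its index is high. In this event $\sigma_1,\dots,\sigma_\ell$ determine the other indicators, unless this index is one of the $r$ high indices larger than $\ell$. The latter has probability at most $\sum_{i>\ell}\EE\sigma_i=sp$. Hence
\begin{align*}
s\ln n-c(X)&\le\Ent(\sigma_{\ell+1},\dots,\sigma_k\mid\sigma_1,\dots,\sigma_\ell)+\sum_{i>\ell}\Ent(X_i\mid\sigma_i)\\
&\le sp\ln r+o_\theta(1)+sp\ln|A_0|+s(1-p)\ln|B_0|\\
&=s\ln n-s\Lambda+o_\theta(1).\qedhere
\end{align*}
\end{proof}

\begin{claim}
$\ord(\HH)\ge n!\cdot e^{-(\Lambda+\eta/2)n}$.
\end{claim}

\begin{proof}
The outline is that of the existence proofs in \cite{GHX,HZ,LY}: we compensate for a shortage in the small side by edges inside the large side, cover the atypical vertices, and then embed the rest. Here we also have to count the choices in each step. Choose constants $\theta\ll\xi\ll\varepsilon\ll\eta$.

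\emph{Step 1: classifying the vertices.} For a tuple $S$ of $j\le k$ vertices, let $\rho(S)$ be the probability that $S$ and $k-j$ independent uniform vertices of $B_0$ together list an edge. The order of $S$ is irrelevant, so we use the same notation for sets. Appending independent uniform vertices of $B_0$ to $S$ preserves $\rho$ in expectation, and $\rho(\emptyset)=O(\theta)$.

Every $(k-1)$-set has at least $n/a\ge|A_0|-\theta n$ neighbors. So it has at most $\theta n$ more non-neighbors in $A_0$ than neighbors in $B_0$. By averaging, for every set $S$ of $j\le k-1$ vertices,
\begin{equation}\label{light}
\text{at most $(\rho(S)+2\theta)n^{k-j}$ tuples in $A_0\times B_0^{k-1-j}$ fail to complete $S$ to an edge.}
\end{equation}
In particular $\sum_{v\in A_0}(1-\rho(v))=O(\theta n)$, and we also have $\sum_{v\in B_0}\rho(v)=O(\theta n)$. Put $\beta_j=\varepsilon^{2(k-j)}$ for $0\le j\le k$, and define
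$$A=\{v:\rho(v)\ge\beta_1\},\qquad B=V\setminus A,\qquad A^*=\{v\in A:\rho(v)<1-\varepsilon\}.$$
By Markov's inequality, $|A\triangle A_0|\le\xi n$ and $|A^*|\le\xi n$.

\emph{Step 2: choosing the positions for $A$.} Since $m=tn/a$, we have $|m-t|A||=O(\xi n)$. Let $g=\max\{0,m-t|A|\}$. Split the cyclic sequence of the $m$ slots into $g$ single slots, called \emph{gaps}, and $|A|$ \emph{intervals}. Of these intervals, $\max\{0,t|A|-m\}$ consist of $t-1$ slots and the others consist of $t$ slots. Declare $|A^*|$ of the intervals with $t$ slots to be \emph{special}. There are only $O(\xi n)$ gaps and special intervals, so we can fix the splitting in such a way that no slot shares positions with two of them.

For every interval, \emph{mark} a position which lies in all of its slots and in no other slot. For an interval with $t$ slots there are $r$ such positions. For an interval with $t-1$ slots there are $s-r\ge1$. So there are at least $r^{n/a-O(\xi n)}$ markings, and in each of them every slot other than a gap has exactly one marked position. We fix a marking and count Hamilton orderings which put $A$ on the marked positions. Different markings give different orderings.

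\emph{Step 3: filling the gaps.} Suppose that $g>0$. Call an edge inside $B$ \emph{usable} if it has two distinct vertices $x,y$ such that each of its subsets missing $x$ or $y$ has $\rho\le\varepsilon$. We fill the gaps one at a time with disjoint usable edges, putting $x$ first and $y$ last, as in \cite{LY}. Any other slot misses the first or the last position of a gap, so it receives from the gap a set with $\rho\le\varepsilon$.

Let $Z\subseteq B$ be the set of at most $kg$ vertices used so far. Every $(k-1)$-subset of $B$ has at least $n/a-|A|=g/t$ neighbors in $B$. Every vertex of $B$ lies in $O(\varepsilon n^{k-1})$ edges inside $B$. So $B\setminus Z$ spans $\Omega(gn^{k-1})$ edges. We show that a constant fraction of them are usable.

Call a set $S$ of at most $k$ vertices \emph{heavy} if $\rho(S)\ge\beta_{|S|}$. Edges are heavy, while the empty set and the single vertices of $B$ are not. Let $S\subseteq B\setminus Z$ be a minimal heavy set, of size $j\ge2$, and let $T$ be uniform in $B_0^{k-j}$. If $S'\subsetneq S$ and $T'$ is the subtuple of $T$ on a fixed set of indices, then $\EE\rho(S',T')=\rho(S')<\varepsilon^2\beta_j$. So the probability that $\rho(S',T')>\varepsilon$ for some such $S'$ and $T'$ is at most $2^k\varepsilon\beta_j$. The probability that $T$ has an entry outside $B\setminus Z$ is $O(\xi)$. As $\rho(S)\ge\beta_j$, with probability at least $\rho(S)/2$ the tuple $T$ completes $S$ to a usable edge inside $B\setminus Z$, where $x,y$ are any two vertices of $S$.

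On the other hand, at most $(\rho(S)+O(\xi))|B_0|^{k-j}\le2\rho(S)|B_0|^{k-j}$ tuples in $B^{k-j}$ complete $S$ to an edge. So at least a quarter of the edges inside $B\setminus Z$ which contain $S$ are usable. Every edge contains at least one and at most $2^k$ minimal heavy sets. Summing over $S$, we find $\Omega(gn^{k-1})$ usable edges inside $B\setminus Z$. Since $g=O(\xi n)$, the number of ways to fill the gaps is at least
$$\big(\Omega(gn^{k-1})\big)^g\ge n^{kg}e^{-\varepsilon n}.$$

\emph{Step 4: filling the special intervals.} Put $A^*$ on the marked positions of the special intervals, in any of the $|A^*|!$ ways. Consider these intervals one at a time, and let $v$ be the vertex put in the current one. Deleting the marked position from its $t$ slots leaves a $(k-1)$-uniform hypergraph on $b=k+(t-1)s-1$ positions. Its edges are segments of a linear order, so it is $(k-1)$-partite. The link of $v$ in $B_0$ has density at least $\beta_1$. By supersaturation for partite hypergraphs \cite{ESi}, the link contains at least $2\beta n^b$ labelled copies of this hypergraph, where $\beta>0$ depends only on $\varepsilon$ and $k$.

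Only $O(\xi n^b)$ copies meet $A$ or a used vertex. By Markov's inequality, only $O(\theta n^b/\varepsilon)$ copies contain a set of at most $k-1$ vertices with $\rho>\varepsilon$. We fill the interval with any of the other copies. The number of choices in this step is at least
$$|A^*|!\,(\beta n^b)^{|A^*|}\ge n^{(b+1)|A^*|}e^{-\varepsilon n}.$$

\emph{Step 5: filling the remaining positions.} So far $n_1=O(\xi n)$ positions have been filled, in at least $n^{n_1}e^{-2\varepsilon n}$ ways. Let $A'=A\setminus A^*$ and let $B'$ be the set of unused vertices of $B$. Both sets have size $\Theta(n)$. Put $A'$ on the empty marked positions and $B'$ on the other empty positions, uniformly at random.

Consider a slot which is neither a gap nor part of a special interval. Its marked position was empty after Step 4. The vertices it contained at that time form a possibly empty set with $\rho\le\varepsilon$. Introduce a bad event for every way of filling its $j$ empty positions which does not give an edge. Each of these events has probability $O(n^{-j})$. By \eqref{light} and $|A\triangle A_0|\le\xi n$, there are $O(\varepsilon n^j)$ of them. So the bad events involving a given position have total probability $O(\varepsilon)$.

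Now fix a vertex $v\in A'\cup B'$. Each of the $O(\xi n)$ partly filled slots contributes $O(1/n)$ to the total probability of the bad events involving $v$. Each empty slot contributes $O(\varepsilon/n)$. For $v\in A'$ this holds because $\rho(v)\ge1-\varepsilon$, and for $v\in B'$ it follows from \eqref{light} with $S=\{v\}$. The total is again $O(\varepsilon)$. By Lemma \ref{lll}, we obtain a Hamilton ordering with probability at least $e^{-O(\varepsilon n)}$.

Altogether, by Stirling's formula,
$$\ord(\HH)\ge r^{n/a}\,n^{n_1}|A'|!\,|B'|!\,e^{-O(\varepsilon n)}\ge r^{n/a}|A|!\,|B|!\,e^{-O(\varepsilon n)}\ge n!\cdot e^{-\Lambda n-O(\varepsilon n)}.$$
This proves the claim, and with it Lemma \ref{ext}.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
If $s\mid k$, then $V$ is $0$-good for itself with $\theta=\alpha-1/2$, and Lemma \ref{nonext} gives \eqref{lower}. If $s\nmid k$, we choose $\theta\ll\eta$ and obtain \eqref{lower} from Lemma \ref{nonext} or Lemma \ref{ext}. It remains to prove the upper bound in \eqref{goal}. We use exposure in a random order, as in \cite{Rad,CK1}.

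Let $Z=(Z_1,\dots,Z_n)$ be a uniformly random Hamilton ordering. Its law is invariant under rotation by $s$, so $(Z_1,\dots,Z_k)$ is balanced. Fix a large multiple $L$ of $s$, let $q=\lfloor n/L\rfloor$, and cut the first $qL$ entries of $Z$ into $q$ blocks of length $L$. All blocks have the same law $P$. A block contains at least $L/s-\ell$ whole slots. By the chain rule, and since conditioning does not increase entropy,
\begin{equation}\label{block}
D(P)\ge(L/s-\ell)c(\HH).
\end{equation}
Also $\ln\ord(\HH)=\Ent(Z)\le n\ln n-qD(P)$, so \eqref{lower} gives $D(P)=O(L)$.

Let $Y$ be a sample from $P$, independent of $Z$. For each value of $Z$, at most $L^3n^{L-1}$ tuples in $V^L$ have two entries in the same block. By \eqref{small}, $Y$ is such a tuple with probability $o(1)$.

Now reveal the last $n-qL$ entries of $Z$, and then the blocks in an independent uniformly random order. When $j$ blocks remain, the set $U_j$ of their vertices is known, and the next block lies in $U_j^L$. Compare the conditional law of this block with $P(\cdot\mid U_j^L)$. As relative entropy is nonnegative, the entropy of the block given the order and the revealed entries is at most
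$$\Ent(P)+\EE\ln P(U_j^L)\le\Ent(P)+\ln\Pr[Y\in U_j^L]\le\Ent(P)+\ln\big((j/q)^L+o(1)\big).$$
Here we used that $L$ given distinct blocks are all among the last $j$ with probability at most $(j/q)^L$. The error term is uniform in $j$. Summing over $j$ and using $\int_0^1\ln(x^L)\,dx=-L$, we obtain
$$\ln\ord(\HH)\le q\Ent(P)-n+o(n)\le\ln n!-qD(P)+o(n).$$
By \eqref{block} and $c(\HH)\le\ln a$, this is at most $\ln n!-mc(\HH)+(\ell\ln a)n/L+o(n)$. Since $L$ can be arbitrarily large, \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Theorem \ref{main2} applies to $\HH$, and $e^{-c(\HH)}\ge\alpha$ by Theorem \ref{main3}.
\end{proof}

\section{Concluding remarks and open problems}

For $s\nmid k$ our results cover every minimum codegree which forces a Hamilton $\ell$-cycle. For $s\mid k$, Theorem \ref{main2} needs a constant $\alpha>1/2$, which is optimal only asymptotically. It would be interesting to reach the exact threshold in this case too. Theorem \ref{main3} is valid there for all $\alpha\ge1/k$, so what is missing is the completion of the paths to a cycle.

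The proof of Theorem \ref{main3} relies on the codegree condition. One may ask for the least number of Hamilton $\ell$-cycles given the minimum degree of $d$-sets, for $d<k-1$. For perfect matchings the random bound can fail when $d$ is small; see \cite{FHM,Gv,KSW} for this problem.

Finally, Ferber, Krivelevich and Sudakov \cite{FKS} also asked for an extension of their results on edge-disjoint Hamilton $\ell$-cycles to codegrees starting at $n/a$. We have not addressed that question here.

\end{document}
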